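# Linear convergence and divergence of self-adaptive evolution strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the evolution strategy with log-normal self-adaptation, in which the step size is a heritable trait. We prove that it converges linearly on the sphere in every dimension, for any number $\lambda\ge3$ of offspring and all small learning rates. We also obtain linear convergence on strongly convex functions in high dimension. In contrast, the same algorithm diverges almost surely on a convex quadratic when its learning rate is small but exceeds $C/\sqrt d$.

## 1. Introduction

Evolution strategies minimize a function by mutation and selection. To be efficient, they must keep the size of the mutations proportional to the distance from an unknown minimizer. In the 1970s, Rechenberg and Schwefel proposed to leave this task to selection itself (see [7]). Each individual carries its own step size, which mutates and is inherited. A good step size survives only because its carrier tends to land at a good point.

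The algorithm is as follows. Fix $f:\mathbb R^d\to\mathbb R$, integers $1\le\mu<\lambda$, and a learning rate $\tau\in(0,1]$. Given a state $(X_n,\sigma_n)\in\mathbb R^d\times(0,\infty)$, draw independent standard Gaussians $\xi_i\in\mathbb R$ and $Z_i\in\mathbb R^d$, and form the offspring
$$X_n+\sigma_nt_iZ_i,\qquad t_i=e^{\tau\xi_i},\qquad 1\le i\le\lambda .$$
Let $\langle\cdot\rangle$ denote the average over the $\mu$ offspring with the smallest values of $f$. The next state is
$$X_{n+1}=X_n+\sigma_n\langle tZ\rangle,\qquad \sigma_{n+1}=\sigma_n\langle t\rangle. \tag{1.1}$$
This is the $(\mu/\mu,\lambda)$-$\sigma$SA-ES, called the $(1,\lambda)$-$\sigma$SA-ES when $\mu=1$. The customary learning rate is of order $d^{-1/2}$. Only ranks are used, so everything below also holds for strictly increasing transforms of $f$.

Beyer [6] and Meyer-Nieberg [15] analyzed (1.1) through formal approximations, and Hansen [13] studied it on linear functions. Following Bienvenüe and François [8], Auger [3] gave conditions under which $n^{-1}\log|X_n|$ has a limit on the sphere (in dimension one, see [4]). This leaves open whether the algorithm converges or diverges: in that approach, and in its extensions [4, 18], the sign of the limit is found by simulation. Simplified models were treated in [5] and, with a numerically checked Lyapunov function, in [17].

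More is known for other ways of controlling the step size. Linear convergence is proved for the elitist $(1+1)$ strategy [1, 14, 16], along which $f$ never increases. It is also proved for strategies that compute the step size from the selected steps and use a small learning rate, on the sphere [2] and recently on quadratics [12]. In (1.1) the parent is always discarded, the move is not damped, and the noise in $\log\sigma_n$ does not average out as $\tau\to0$. We know of no earlier proof of a negative rate for it, even on the sphere.

#### The sphere

Our first result determines the sign.

**Theorem 1.1 (Convergence on the sphere).** *Let $\mu=1$, $\lambda\ge3$ and $f(x)=|x|^2$. There are $\tau_0,c>0$, depending only on $\lambda$, such that for every $d\ge1$, every $\tau\le\tau_0$ and every initial state, almost surely*
$$\limsup_{n\to\infty}\frac1n\log(|X_n|+\sigma_n)\le-c\min\Big(\tau^2,\frac1d\Big).$$
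*For $d\ge4$ we also have $\liminf n^{-1}\log|X_n|\ge-\lambda/(2d-6)$ almost surely.*

Thus, for the customary learning rate and large $d$, the rate has exactly the order $1/d$.

#### Strongly convex functions

Let $N_{(1)}<\dots<N_{(\lambda)}$ be the order statistics of $\lambda$ standard Gaussians, and set
$$c_*=-\frac1\mu\sum_{i\le\mu}\mathbb EN_{(i)},\qquad A=\frac1\mu\sum_{i\le\mu}\mathbb EN_{(i)}^2-1,$$
$$A_1=A+\frac12-\frac1{2\mu},\qquad A_2=A+\frac12+\frac1{2\mu}.$$

**Theorem 1.2 (Convergence on strongly convex functions).** *Assume that $A_1>0$ and $1\le K<2\mu c_*^2/A_2$. There are $\tau_0,r_0,c>0$, depending only on $\mu,\lambda,K$, with the following property. Let $f\in C^2(\mathbb R^d)$ have minimizer $x_*$ and satisfy, for positive constants $m,L,T$,*
$$mI\le\nabla^2f\le LI,\qquad T\le\operatorname{tr}\nabla^2f\le KT,\qquad T\ge r_0\sqrt d\,L .$$
*Then for every $\tau\le\tau_0$ and every initial state, almost surely*
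$$\limsup_{n\to\infty}\frac1n\log(|X_n-x_*|+\sigma_n)\le-c\min\Big(\tau^2,\frac mT\Big).$$

We note two special cases.

- For $\mu=1$ and $\lambda\ge3$, the value $K=1$ is admissible by (2.7) below. This covers every positive definite quadratic whose Hessian $H$ satisfies $\operatorname{tr}H\ge r_0\sqrt d\,\|H\|$.
- Given $\kappa\ge1$, take $\mu\ge2\kappa$ and $\lambda=2\mu$. Then $A=0$ by symmetry, and $c_*\ge\pi^{-1/2}$ by comparison with selecting the better member of each of $\mu$ pairs. Hence $K=\kappa$ is admissible. With $T=md$, this covers every $f$ with $L/m\le\kappa$ in all dimensions $d\ge r_0^2\kappa^2$.

The proofs combine two effects. A suitable sum of the error and a large multiple of a power of $\sigma_n$ tends to decrease, but slowly if $\sigma_n$ is too small. In that case the offspring see an almost linear function, and selection makes the step size grow. We join these effects through a logarithmic penalty on small step sizes, a device used for the $(1+1)$ strategy in [1].

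#### An ill-conditioned quadratic

Some restriction on the Hessian is necessary.

**Theorem 1.3 (Divergence on a convex quadratic).** *Let $\mu=1$ and $\lambda\ge3$. There are $\eta,\tau_0,C_0>0$, depending only on $\lambda$, such that if $C_0/\sqrt d\le\tau\le\tau_0$ and*
$$f(x)=x_1^2+\frac{\eta}{d-1}\,(x_2^2+\dots+x_d^2),$$
*then for every initial state, almost surely*
$$\liminf_{n\to\infty}\frac1n\log|X_n|\ge\frac1{2d}.$$

The reason is that selection along a single steep direction is too weak to control $\sigma_n^2$. Rare bursts of the step size then push the other coordinates outward.

Consequently, a small learning rate that works on all convex quadratics must be $O(d^{-1/2})$. We do not prove that this scaling suffices on all of them. The constants in the three theorems are not explicit.

Section 2 collects identities for one generation. Theorems 1.1 and 1.2 are proved in Section 3, and Theorem 1.3 in Section 4. Each rests on a one-step lemma, whose proof is postponed to Section 5.

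## 2. The response of the step size to selection

We fix a state $(x,\sigma)$. Expectations refer to one generation, and a superscript $+$ marks values at the next state. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $\mu,\lambda,K$. The standard normal distribution function is $\Phi$.

#### The selection weight

Let $F(y)$ be a strictly increasing transform of $f(x+\sigma y)$, chosen in each case below. Let $Y=F(tZ)$ be the value of a generic offspring and $G$ its distribution function. Our functions $F$ have a nonzero gradient off one point, so $G$ is absolutely continuous and ties do not occur.

An offspring is selected when at most $\mu-1$ others beat it. Hence, for a function $h(\xi,Z)$,
$$\mathbb E\langle h\rangle=\mathbb E[wh],\qquad w=\omega(G(Y)),\qquad \omega(p)=\frac\lambda\mu\,\mathbb P\big(\mathrm{Bin}(\lambda-1,p)\le\mu-1\big). \tag{2.1}$$
The polynomial $\omega$ satisfies $0\le\omega\le\lambda$, $\omega(1)=0$, and $\omega'<0$ on $(0,1)$.

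Let $w_s=\omega(G(F(e^sZ)))$ and $P(s)=\mathbb Ew_s$. Differentiating the density of $e^sZ$ gives
$$P'(s)=\mathbb E[w_s(|Z|^2-d)]. \tag{2.2}$$
An integration by parts in $\xi$ then yields
$$D:=\frac{\mathbb E\langle\xi\rangle}{\tau}=\frac{\mathbb E[\xi P(\tau\xi)]}\tau=\mathbb EP'(\tau\xi)=\mathbb E[w(|Z|^2-d)]. \tag{2.3}$$
By Taylor's formula, with remainders controlled by $\max_i|\xi_i|$,
$$\begin{aligned}
D_1&:=\frac{\mathbb E\log\langle t\rangle}{\tau^2}=D+\tfrac12\mathbb E\big[\langle\xi^2\rangle-\langle\xi\rangle^2\big]+O(\tau),\\
D_2&:=\frac{\mathbb E\langle t\rangle^2-1}{2\tau^2}=D+\tfrac12\mathbb E\big[\langle\xi^2\rangle+\langle\xi\rangle^2\big]+O(\tau).
\end{aligned}\tag{2.4}$$
In particular, $D_1$ and $D_2$ are both $D+O(1)$. We also put $M=\mathbb EF(\langle tZ\rangle)$.

We often replace $Y$ by a simpler variable $Y^0$, using the following observation.

**(R)** *Suppose that, along a sequence of problems and after an increasing affine change of $Y$, we have $Y-Y^0\to0$ in probability. Suppose also that the distribution functions $G^0$ of $Y^0$ are uniformly equicontinuous. Then $\sup|G-G^0|\to0$, and $w-\omega(G^0(Y^0))\to0$ in every $L^p$ with $p<\infty$. Moreover, the two rankings agree with probability tending to one.*

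#### An integration by parts

The factor $|Z|^2-d$ in (2.3) has size $\sqrt d$, so (R) cannot be applied to it directly in high dimension. The next identity trades it for quantities of order one. Let $e$ be a unit vector and $N=e\cdot Z$. If $Y(Z)$ is $C^1$ with a gradient of polynomial growth, and $h$ is bounded and continuous, then
$$\mathbb E\big[h(Y)\,\partial_eY\,(|Z|^2-d+1)\big]=\mathbb E\big[h(Y)\,N\,Z\cdot\nabla Y\big]. \tag{2.5}$$
Indeed, with $\mathcal H=\int_0^Yh$, Gaussian integration by parts turns each side into $\mathbb E[\mathcal HN(|Z|^2-d-1)]$.

#### Linear directions

Let $\mu=1$, so that $\omega(p)=\lambda(1-p)^{\lambda-1}$. Suppose that $Y=U+\delta N$, with $\delta>0$ and $U$ independent of $N$, and let $g=G'$. Integrating by parts gives
$$\mathbb E[wN]=\delta\int\omega'(G)g^2,\qquad \mathbb E[w(N^2-1)]=\frac{\delta^2}2\int\omega''(G)g^3\ge0. \tag{2.6}$$
For $\lambda\ge3$ we have
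$$0<A<c_*^2,\qquad A+1<2c_*^2,\qquad \sqrt A+\sqrt{c_*^2-A}>1. \tag{2.7}$$
The positivity of $A$, known from [10], is (2.6) with $U=0$. The Gaussian Poincaré inequality, which is strict for non-affine functions, gives $c_*^2-A=1-\operatorname{Var}N_{(1)}>0$. For $\lambda\ge4$ the remaining claims follow from $c_*>1$; the value at $\lambda=4$ is $1.029\ldots$, and $c_*$ increases with $\lambda$. For $\lambda=3$ they follow from $c_*^2=9/(4\pi)$ and $A=\sqrt3/(2\pi)$, both given by (2.6).

#### From one step to many

The strong law of large numbers for martingales implies the following.

**(S)** *If $V_{n+1}-V_n\le\zeta_{n+1}$, where $\zeta_n$ is adapted, $\sup_n\mathbb E\zeta_n^2<\infty$ and $\mathbb E[\zeta_{n+1}\mid\mathcal F_n]\le a$, then $\limsup V_n/n\le a$ almost surely.*

The increments of $\log\sigma_n$ and of $\log(|X_n|+\sigma_n)$ are bounded in $L^2$, uniformly in the state. This follows from $\sigma^+=\sigma\langle t\rangle$ and $|x^+-x|\le\sigma^+\max_i|Z_i|$. It supplies the moment condition for both Lyapunov functions of the next section.

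## 3. The convergence

### 3.1 The convergence on strongly convex functions

We may assume $x_*=0$ and $f(0)=0$. Choose a unit vector $e$ with $\nabla f(x)=|\nabla f(x)|e$, and write
$$F(y)=\frac{f(x+\sigma y)-f(x)}{\sigma^2T}=b\,e\cdot y+Q(y),\qquad b=\frac{|\nabla f(x)|}{\sigma T}.$$
With $r=T/L$, we have
$$Q(0)=0,\qquad\nabla Q(0)=0,\qquad0<\nabla^2Q\le r^{-1}I,\qquad1\le\operatorname{tr}\nabla^2Q\le K. \tag{3.1}$$
The small parameter is $\varepsilon=\tau+\sqrt d/r$.

**Lemma 3.1.** *(i) Fix $b_0>0$. As $\varepsilon\to0$, uniformly in $d$, $Q$ and $b\ge b_0$,*
$$D_1\ge A_1-\frac{Kc_*}b-o(1),\qquad D_2\le A_2-\frac{c_*}b+o(1),$$
$$M\le\frac K{2\mu}-c_*b+o(1)(1+b).$$
*(ii) If $b+\varepsilon\le c$, then $M\le C$ and $D\le C-c/(b+\varepsilon)$.*

For $K=1$, the main terms in (i) are those obtained formally on the sphere in [6, 15].

#### Proof of Theorem 1.2

Set
$$\beta=\Big(\frac{2\mu c_*}K\Big)^2,\qquad W=f(x)+\frac{T\sigma^2}{2\beta\tau^2},\qquad\theta=\frac{T\sigma^2}{2\beta\tau^2W}\in(0,1].$$
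Since $\log z\le z-1$,
$$\mathbb E\log\frac{W^+}W\le2\tau^2\theta\,\Gamma,\qquad\Gamma:=\beta M+D_2 . \tag{3.2}$$
We claim that, once $\varepsilon$ is small, there is $c_1>0$ such that at every state
$$\Gamma\le-c_1(1+|D_1|). \tag{3.3}$$

If $b$ and $\varepsilon$ are small, then $\Gamma\le D+C$ and $|D_1|\le|D|+C$, while $D$ is as negative as we wish by Lemma 3.1(ii). So we may fix $b_0$ such that (3.3) holds whenever $b,\varepsilon\le b_0$.

For $b\ge b_0$, Lemma 3.1(i) and the identity $\beta K/(2\mu)=c_*\sqrt\beta$ give
$$\Gamma\le A_2+c_*\sqrt\beta-c_*\Big(\beta b+\frac1b\Big)+o(1)(1+b).$$
The assumption on $K$ says that $A_2<c_*\sqrt\beta$, and $\beta b+1/b\ge2\sqrt\beta$. Hence $\Gamma\le-c(b+1/b)$ for small $\varepsilon$. Lemma 3.1(i) and (2.4) also give $|D_1|\le C(1+1/b)$. This proves (3.3).

Next, choose $b_1\ge b_0$ such that $D_1\ge A_1/2$ for $b\ge b_1$ and small $\varepsilon$. If instead $b\le b_1$, the inequality $f\le|\nabla f|^2/(2m)$ shows that
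$$\theta\ge\theta_0:=\big(1+\beta b_1^2\tau^2T/m\big)^{-1}.$$
Put $\nu=c_1\theta_0$ and
$$V=\log W+\nu\log(1/\theta)\ge\log W.$$
As $\log(1/\theta)=\log W-2\log\sigma+\text{const}$, we obtain from (3.2)
$$\mathbb EV^+-V\le2\tau^2\big[(1+\nu)\theta\Gamma-\nu D_1\big].$$
By (3.3), the right side is at most $-\tau^2\nu A_1$ if $b\ge b_1$, and at most $-2\tau^2\nu$ if $b\le b_1$. Finally, $\tau^2\nu\ge c\min(\tau^2,m/T)$, and $W$ is comparable to $(|x|+\sigma)^2$ uniformly in the state. The theorem follows from (S). $\square$

### 3.2 The convergence on the sphere

By (2.7), Theorem 1.2 gives the upper bound of Theorem 1.1 for $d\ge r_0^2$. Only finitely many dimensions remain, so we now fix $d$ and let constants depend on it.

Write $x=\sigma\rho e$ with $\rho\ge0$, and take $F(y)=|\rho e+y|-\rho$. Let $w^0$ be the weight (2.1) for $\tau=0$, and set
$$D^0(\rho)=\mathbb E[w^0(|Z|^2-d)],\qquad M^0(\rho)=\mathbb E[w^0F(Z)].$$
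Both functions are continuous. By (R), they tend to $A$ and $-c_*$ as $\rho\to\infty$. The following exact inequality replaces Lemma 3.1.

**Lemma 3.2.** *There is $\beta\ge c_*$ such that $D^0(\rho)+\beta M^0(\rho)<0$ for all $\rho\ge0$.*

#### Proof of Theorem 1.1

As $\tau\to0$, the law of $tZ$ tends to that of $Z$ in total variation. Hence $G$ converges uniformly, and uniformly in $\rho$. The density of $e^sZ$ and its $s$-derivative are bounded and continuous as functions of $s$ with values in $L^1$, and $|F(y)|\le|y|$. Therefore, uniformly in $\rho$,
$$D=D^0(\rho)+o(1),\qquad M=M^0(\rho)+o(1),\qquad\mathbb E\langle\xi^2\rangle=\mathbb E[\xi^2P(\tau\xi)]=1+o(1).$$

Let $W=\sigma+\frac12\beta\tau^2|x|$, $\theta=\sigma/W$, and $V=\log W+\log(1/\theta)$. In terms of the selected offspring,
$$\log\frac{W^+}W\le\log(1-\theta+\theta t)+\frac{\beta\tau^2\theta\,F(tZ)}{2(1-\theta+\theta t)}.$$
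Uniformly in $\theta$, we have $\log(1-\theta+\theta e^s)=\theta s+\frac12\theta(1-\theta)s^2+O(|s|^3)$. Since $V=2\log W-\log\sigma$, this gives
$$\frac{\mathbb EV^+-V}{\tau^2}\le\theta(D^0+\beta M^0)+\theta(1-\theta)-(1-\theta)D^0+o(1). \tag{3.4}$$

Consider any sequence with $\tau\to0$, along which $\rho$ converges in $[0,\infty]$ and $\theta$ converges. If $\rho$ stays bounded, then $\theta\to1$, and the right side of (3.4) has a negative limit by Lemma 3.2. If $\rho\to\infty$, the limit is at most
$$\theta(1-\theta)-\theta(c_*^2-A)-(1-\theta)A.$$
This is negative at $\theta=0$ and $\theta=1$. It is also negative in between, because the Cauchy–Schwarz inequality and (2.7) give
$$\frac{c_*^2-A}{1-\theta}+\frac A\theta\ge\Big(\sqrt{c_*^2-A}+\sqrt A\Big)^2>1.$$
By compactness, $\mathbb EV^+-V\le-c\tau^2$ at all states when $\tau$ is small. The upper bound follows from (S).

For the lower bound, put $N_i=e\cdot Z_i$ and $H_i=|Z_i|^2-N_i^2$. The squared distance from the origin to the line $x+\mathbb RZ_i$ is $|x|^2/(1+N_i^2/H_i)$. Hence
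$$\log|x|-\log|x^+|\le\frac12\sum_i\log(1+N_i^2/H_i).$$
The right side is square integrable, and its mean is at most $\lambda/(2d-6)$ for $d\ge4$. We conclude by (S) again. $\square$

## 4. The divergence

Let $k=d-1$ and write $x=(x_1,\hat x)$. After one step, $\hat x\ne0$ almost surely at all times. For the function of Theorem 1.3 we may take
$$F(y)=\frac12(u+y_1)^2+\delta\,e\cdot\hat y+\frac\eta{2k}|\hat y|^2,$$
where
$$u=\frac{x_1}\sigma,\qquad e=\frac{\hat x}{|\hat x|},\qquad v=\frac{k\sigma}{|\hat x|},\qquad\delta=\frac\eta v .$$

**Lemma 4.1.** *There are $\gamma\in(0,1)$ and $C_1,\delta_1>0$, depending only on $\lambda$, with the following property. Fix $\eta\in(0,1]$ and $\delta_0>0$. If $\tau$ and $1/k$ are small enough, then for all $u$*
$$D\ge-1+2\gamma-C_1\eta\log(2+1/\delta)\quad\text{if }\delta\ge\delta_0,\qquad\quad D\ge A/2\quad\text{if }\delta\ge\delta_1 .$$
*Moreover, $\mathbb E\langle\xi^2\rangle\to1$ as $\tau,1/k\to0$, uniformly in $u$ and $\delta$.*

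The point is that $D$ stays above $-1$. A power of $\sigma$ smaller than $2$ then grows in mean, while the outward push on $\hat x$ is proportional to $\sigma^2$.

#### Proof of Theorem 1.3

*The test function.* Let $\chi$ be smooth and non-increasing, equal to $1$ on $(0,1/2]$ and to $0$ on $[1,\infty)$. Set
$$v_0=\frac\eta{\delta_1},\qquad v_1=v_0\Big(\frac\gamma4\Big)^{1/(2-\gamma)},\qquad C_2=\frac{4\lambda+2}{\min(1,A/2)},\qquad S=C_3\,\eta^{1-2/\gamma},$$
$$\psi(v)=C_2\big(1+(v/v_1)^{2-\gamma}\big)\chi(v/S),\qquad\Psi(v)=-\int_v^\infty\psi(z)\frac{dz}z\le0 .$$

We have $(S/v_1)^{2-\gamma}=CC_3^{-\gamma}S^2$ and $S\ge C_3$. So we can fix $C_3$, independently of $\eta\le1$, such that
$$\frac{S^2}{128}\ge4\lambda+2+C_2\|\chi'\|_\infty\big(1+(S/v_1)^{2-\gamma}\big). \tag{4.1}$$
Let $\delta_0=\eta/S=\eta^{2/\gamma}/C_3$, and fix $\eta$ so small that $C_1\eta\log(2+1/\delta_0)\le\gamma$. All these quantities now depend only on $\lambda$. By choosing $\tau_0$ small and $C_0$ large, we may assume that $\tau$ and $1/k$ are as small as needed, and that $\tau^2k\ge\sup\psi$.

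Lemma 4.1 gives $D\ge-1+\gamma$ for $v\le S$, and $D\ge A/2$ for $v\le v_0$. Now
$$D\psi+\tfrac12v\psi'=C_2\,\chi(v/S)\Big[D+\Big(D+1-\frac\gamma2\Big)\Big(\frac v{v_1}\Big)^{2-\gamma}\Big]+\frac{C_2v}{2S}\Big(1+\Big(\frac v{v_1}\Big)^{2-\gamma}\Big)\chi'(v/S).$$
The square bracket is at least $A/2$ for $v\le v_0$. For $v_0\le v\le S$ it is at least $-1+\frac\gamma2\cdot\frac4\gamma=1$. Using the choice of $C_2$ when $v\le S/2$, and (4.1) when $v\ge S/2$, we obtain at every state
$$D\psi+\tfrac12v\psi'+\frac{\min(v,S)^2}{32}\ge4\lambda+2. \tag{4.2}$$

*The growth of $\hat x$.* Put $N_i=e\cdot\hat Z_i$ and $H_i=|\hat Z_i|^2-N_i^2$. For the selected offspring, with $h=vt/k$,
$$\frac{|\hat x^+|^2}{|\hat x|^2}=(1+hN)^2+h^2H\ge\frac{1+h^2H/2}{1+2N^2/H}.$$
Here we used that the minimum over $h$ of $(1+hN)^2+h^2H/2$ is $(1+2N^2/H)^{-1}$. The logarithm of the left side is therefore at least $\alpha_1-\alpha_2$, where
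$$\alpha_1=\mathbf 1_{\{t_i^2H_i\ge k/2\text{ for all }i\}}\log\Big(1+\frac{\min(v,S)^2}{4k}\Big),\qquad\alpha_2=\sum_i\log\Big(1+\frac{2N_i^2}{H_i}\Big).$$
For small $\tau$ and large $k$, the event in $\alpha_1$ has probability at least $1/2$, and
$$\mathbb E\alpha_1\ge\frac{\min(v,S)^2}{16k},\qquad\mathbb E\alpha_2\le\frac{2\lambda}{k-3}\le\frac{4\lambda}k. \tag{4.3}$$

*The conclusion.* Define
$$V=\log|\hat x|^2+\frac{\Psi(v)}{\tau^2k}.$$
At fixed $\sigma$, the derivative of $V$ with respect to $\log|\hat x|^2$ is $1-\psi/(2\tau^2k)$, which lies in $[1/2,1]$. Updating first $\sigma$ and then $\hat x$, we find
$$V^+-V\ge\zeta:=\frac{\Psi(v\langle t\rangle)-\Psi(v)}{\tau^2k}+\frac{\alpha_1}2-\alpha_2 .$$
The first three derivatives of $s\mapsto\Psi(e^s)$ are bounded. Hence $\zeta$ is bounded in $L^2$ and, uniformly in the state,
$$\tau^{-2}\,\mathbb E\big[\Psi(v\langle t\rangle)-\Psi(v)\big]=D\psi+\tfrac12v\psi'+o(1).$$
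By (4.2) and (4.3), $\mathbb E\zeta\ge1/k$. Applying (S) to $-V$ gives $\liminf V_n/n\ge1/k$. Since $V\le2\log|x|$, the theorem follows. $\square$

## 5. Proofs of the one-step lemmas

### 5.1 High dimensions – the proof of Lemma 3.1

*Concentration.* By (3.1) we have $r\le d$, so $r^{-1/2}\le\varepsilon$. For a fixed $t>0$, let $q(Z)=Q(tZ)$. Integration by parts gives
$$t\frac d{dt}\mathbb Eq=\mathbb E[Z\cdot\nabla q]=\mathbb E\operatorname{tr}\nabla^2q\in[t^2,Kt^2], \tag{5.1}$$
so $\mathbb Eq\in[t^2/2,Kt^2/2]$. Also $\nabla q(Z)=\bar HZ$, where $\bar H=\int_0^1\nabla^2q(sZ)\,ds$ satisfies $0\le\bar H\le(t^2/r)I$. Thus $|\nabla q|^2\le(t^2/r)\,Z\cdot\nabla q$. The Poincaré inequality yields
$$\operatorname{Var}q\le\mathbb E|\nabla q|^2\le\frac{Kt^4}r,\qquad\operatorname{Var}(\partial_eq)\le\frac{t^4}{r^2}. \tag{5.2}$$
Let $a=\mathbb EQ(Z)\ge1/2$. It follows that
$$\|Q(e^{\tau\xi}Z)-a\|_2\le C\varepsilon,\qquad\|Q(e^sZ)-a\|_2\le C(\varepsilon+|s|)\quad\text{for }|s|\le1. \tag{5.3}$$

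For $b\ge b_0$, we may therefore apply (R) to $(Y-a)/b$, with $Y^0=N$. The ranking by the $N_i$ is independent of the $\xi_i$, so
$$\mathbb E\langle\xi^2\rangle\to1,\qquad\mathbb E\langle\xi\rangle^2\to1/\mu,\qquad\mathbb E\langle tN\rangle\to-c_*. \tag{5.4}$$
By the second bound in (5.3), also $w_s\to\omega(\Phi(N))$ in every $L^p$ with $p<\infty$, uniformly for $|s|\le\sqrt\tau$.

*The bounds on $M$.* For a fixed set $J$ of $\mu$ indices, let $y_J=\mu^{-1}\sum_{i\in J}t_iZ_i$. Given the $\xi_i$, it is a centered Gaussian with covariance $\mu^{-2}\sum_{i\in J}t_i^2\,I$. By (5.1) and (5.2),
$$\mathbb E\big(Q(y_J)-K/(2\mu)\big)_+\le C\varepsilon.$$
Summing over $J$, we get $M\le b\,\mathbb E\langle tN\rangle+K/(2\mu)+C\varepsilon$ for all $b$. This gives the bounds on $M$ in both (i) and (ii).

*The drift for $b\ge b_0$.* Since $P$ is bounded, integrating by parts in (2.3) over $|\xi|\le\tau^{-1/2}$ only gives
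$$D=\mathbb E\big[P'(\tau\xi);\,|\xi|\le\tau^{-1/2}\big]+o(1).$$
It thus suffices to estimate $P'(s)$ for $|s|\le\sqrt\tau$. Take $t=e^s$ and apply (2.5) to $F(tZ)=tbN+q$, with $h=\omega\circ G$. By (5.2), replacing $\partial_eq$ by its mean costs $O(\sqrt d/r)$, and this mean is $O(\varepsilon)$. Hence
$$\big(tb+O(\varepsilon)\big)\big(P'(s)+P(s)\big)=tb\,\mathbb E[w_sN^2]+\mathbb E[w_sN\,Z\cdot\nabla q]+O(\varepsilon). \tag{5.5}$$
Here $P(s)\to1$ and $\mathbb E[w_sN^2]\to A+1$.

By convexity, $0\le Z\cdot\nabla q\le Q(2tZ)$, which is bounded in $L^2$. So, with the centered function $\phi(N)=N\omega(\Phi(N))+c_*$,
$$\mathbb E[w_sN\,Z\cdot\nabla q]=-c_*\,\mathbb E[Z\cdot\nabla q]+\mathbb E[\phi(N)\,Z\cdot\nabla q]+o(1).$$
We show that the middle term is $O(\varepsilon)$. Write $Z=Ne+Z^\perp$. First, $\mathbb E[\phi(N)N\partial_eq]=O(\varepsilon)$ by (5.2). Next, integration by parts in $Z^\perp$ gives
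$$\mathbb E[\phi(N)\,Z^\perp\cdot\nabla q]=\mathbb E[\phi(N)\ell(N)],\qquad\ell(z)=\operatorname{Cov}\big(q(ze+Z^\perp),|Z^\perp|^2\big).$$
The Poincaré inequality in $Z^\perp$, applied to $\partial_eq$, shows that $|\ell'|\le\sqrt{2d}\,t^2/r$. As $\phi(N)$ is centered, $\mathbb E[\phi(N)\ell(N)]=O(\varepsilon)$.

Dividing (5.5) by $b$, we obtain
$$P'(s)=A-\frac{c_*}b\,\mathbb E[Z\cdot\nabla q]+o(1).$$
Together with (5.1), (5.4) and (2.4), this proves (i).

*The drift for small $b$.* Let $G_s$ be the distribution function of $F(e^{s+\tau\xi}Z)$, and set
$$\dot G(y)=\partial_sG_s(y)\big|_{s=0}=\mathbb E\big[\mathbf 1_{\{Y\le y\}}(|Z|^2-d)\big].$$
Since $w=\int_Y^\infty|\omega'(G)|\,dG$, formula (2.3) becomes
$$D=\int|\omega'(G)|\,\dot G\,dG. \tag{5.6}$$

We bound $\dot G$ in two ways. By the Brascamp–Lieb inequality [9], a standard Gaussian conditioned on a convex set $\mathcal K$ has covariance at most $I$. Hence
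$$\mathbb E\big[\mathbf 1_{\mathcal K}(Z)(|Z|^2-d)\big]\le\mathbb P(Z\in\mathcal K)\,\big|\mathbb E[Z\mid Z\in\mathcal K]\big|^2\le1,$$
the last step being Cauchy–Schwarz. Conditioning on $\xi$, we get $\dot G\le1$.

Next, $F$ is convex and $F(0)=0$, so $F(e^sy)\ge e^sF(y)$ for $s\ge0$. Thus $G_s(y)\le G(e^{-s}y)$, and $\dot G(y)\le-yG'(y)$ almost everywhere.

By (5.3), $\|Y-a\|_2\le C(b+\varepsilon)$. So the interval $\mathcal J=\{1/4\le G\le3/4\}$ has length at most $C(b+\varepsilon)$, and it lies in $[1/4,\infty)$ when $b+\varepsilon$ is small. In (5.6), we use the second bound on $\mathcal J$ and the first bound elsewhere:
$$D\le\lambda-c\int_{\mathcal J}(G')^2\le\lambda-\frac c{4|\mathcal J|}.$$
This proves (ii). $\square$

### 5.2 The sphere – the proof of Lemma 3.2

Let $R=|\rho e+Z|$, with distribution function $G_\rho$ and density
$$g_\rho(y)=C_d\,y^{d-1}e^{-(y^2+\rho^2)/2}\Lambda(\rho y).$$
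Here $\Lambda(z)$ is the mean of $\exp(z\,e\cdot\vartheta)$ over unit vectors $\vartheta$. The function $a=\Lambda'/\Lambda$ is increasing on $[0,\infty)$, with values in $[0,1)$. We recall the classical product formula
$$\Lambda(z)=\prod_n(1+z^2/j_n^2),$$
where $j_n$ are the positive zeros of the Bessel function $J_{d/2-1}$. It shows that $a(z)/z$ is decreasing.

*The hazard rate $h=g_\rho/(1-G_\rho)$ is increasing.* This is the log-concavity of the Marcum function, proved by Yu [19]; we include the argument. The function
$$\frac{g_\rho'(y)}{y\,g_\rho(y)}=\frac{d-1}{y^2}-1+\frac{\rho\,a(\rho y)}y$$
is non-increasing and tends to $-1$. Hence $g_\rho$ increases up to its mode, and is strictly log-concave beyond it. Before the mode, $h$ clearly increases. Beyond it, $1/h(y)=\int_0^\infty g_\rho(y+z)/g_\rho(y)\,dz$ decreases.

*An inequality at fixed $\rho$.* We have $w^0=\lambda(1-G_\rho(R))^{\lambda-1}$ and $Z\cdot\nabla R\ge R-\rho$. Integrating by parts,
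$$D^0=\mathbb E[Z\cdot\nabla w^0]\le-(\lambda-1)\,\mathbb E\big[w^0h(R)(R-\rho)\big].$$
Under the probability measure with density $w^0$, the increasing functions $h(R)$ and $R$ have positive covariance. Therefore
$$D^0(\rho)<-B(\rho)M^0(\rho),\qquad B(\rho):=(\lambda-1)\,\mathbb E[w^0h(R)]. \tag{5.7}$$

*The dependence on $\rho$.* Let $y_p(\rho)$ be the $p$-quantile of $R$. Then
$$M^0(\rho)=\int_0^1\omega(p)\,(y_p-\rho)\,dp,\qquad B(\rho)=\int_0^1\frac{|\omega'(p)|}{\partial_py_p}\,dp .$$
The conditional mean of $\partial_\rho R=e\cdot(\rho e+Z)/R$ given $R=y$ is $a(\rho y)$. Hence $\partial_\rho G_\rho(y)=-g_\rho(y)a(\rho y)$, that is,
$$\partial_\rho y_p=a(\rho y_p).$$
Since $a<1$, the function $M^0$ decreases strictly from $M^0(0)>0$ to $-c_*$. Let $\rho_0$ be its zero.

Since $a$ is increasing, the gaps between quantiles increase with $\rho$, so $B$ is non-increasing. As $\rho\to\infty$, these gaps tend to those of $\Phi$. Thus $\partial_py_p\le(\Phi^{-1})'(p)$, and (2.6) with $U=0$ gives
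$$B(\rho)\ge\int|\omega'(\Phi)|\,(\Phi')^2=c_*.$$

Take $\beta=B(\rho_0)$. Then $(B(\rho)-\beta)M^0(\rho)\ge0$ for every $\rho$, and (5.7) gives the lemma. $\square$

### 5.3 One steep direction – the proof of Lemma 4.1

Let $N=e\cdot\hat Z$. We apply (2.5) in the variable $\hat Z\in\mathbb R^k$, with $\xi$ and $Z_1$ fixed. Here
$$\partial_eY=t\delta+\frac{t^2\eta N}k,\qquad\hat Z\cdot\nabla Y=t\delta N+\frac{t^2\eta|\hat Z|^2}k .$$
The terms containing $N|\hat Z|^2$ cancel. Dividing by $t\delta$, averaging, and using (2.3), we obtain the exact formula
$$D=\mathbb E[w(Z_1^2-1)]+\mathbb E[w(N^2-1)]+\frac{\eta(k-1)}{\delta k}\,\mathbb E[wtN]. \tag{5.8}$$

Let $Y^0=\frac12(u+Z_1)^2+\delta N$, with weight $w^0$ and density $g$, and let $\ell=1+|u|+\delta$. As $\tau,1/k\to0$, we have $(Y-\eta/2-Y^0)/\ell\to0$ in probability, uniformly in $u$ and $\delta$. The variables $(Y^0-u^2/2)/\ell$ lie in a compact family of non-constant polynomials in $(Z_1,N)$, so their distribution functions are uniformly equicontinuous.

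Thus (R) applies. It gives $\mathbb E\langle\xi^2\rangle\to1$ and, uniformly in $u$ and $\delta\ge\min(\delta_0,1)$,
$$D=\mathbb E[w^0(Z_1^2-1)]+\mathbb E[w^0(N^2-1)]+\frac\eta\delta\,\mathbb E[w^0N]+o(1). \tag{5.9}$$

We bound the three terms in turn. Since $0\le w^0\le\lambda$ and $\mathbb Ew^0=1$, there is $\gamma\in(0,1)$, depending only on $\lambda$, with $\mathbb E[w^0Z_1^2]\ge3\gamma$. The second term is non-negative by (2.6). For the third, the characteristic function of $\frac12(u+Z_1)^2$ at $z$ has modulus at most $(1+z^2)^{-1/4}$. By (2.6) and Plancherel's theorem,
$$\frac{|\mathbb E[w^0N]|}\delta\le\lambda^2\int g^2\le C\int\frac{e^{-\delta^2z^2}}{\sqrt{1+z^2}}\,dz\le C_1\log(2+1/\delta).$$
This proves the first bound on $D$.

Finally, let $\delta\to\infty$. Uniformly in $u$, the variable $(Y^0-u^2/2)/\sqrt{u^2+\delta^2}$ differs by $O(1/\delta)$ in $L^2$ from a linear form of unit norm in $(Z_1,N)$. By (R) and rotation invariance, the sum of the first two terms in (5.9) tends to $A>0$. The third is $O(1/\delta)$. Hence $D\ge A/2$ for $\delta\ge\delta_1$, with $\delta_1\ge1$ depending only on $\lambda$. $\square$
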